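\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathbf A}
\newcommand{\Cyl}{\mathbf C}
\newcommand{\bd}{\mathbf d}
\newcommand{\bb}{\mathbf b}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dT}{\,d\|T\|}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

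\title[Open-book singularities mod$(q)$]{Open-Book Singularities of Area-Minimizing Currents Mod$(q)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Lellis, Minter and Skorobogatova on $m$-dimensional area-minimizing currents mod$(q)$, for every $q\geq3$ and in arbitrary codimension: the points having a tangent cone with an $(m-1)$-dimensional spine form a $C^{1,\beta}$ submanifold, along which the tangent cone is unique. We show directly that the mass ratio decays, with no graphical approximation, linearized problem or induction on the number of half-planes. For odd $q$ this recovers their description of the whole singular set. For even $q$ we do not reprove their results on planar cones of density $q/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

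Consider an $m$-dimensional current $T$ which minimizes area mod$(q)$ in a Riemannian manifold (we use the terminology of \cite{DLHMS}). Unlike an integral minimizer, $T$ can be singular along a set of dimension $m-1$, where $q$ sheets meet. The first regularity results are those of Federer \cite{Fed70}, Taylor \cite{Tay} and White \cite{Wh}. For general $q$, the dimension of the singular set was bounded in \cite{DLHMS}. Its structure was described for hypersurfaces in \cite{DLHMSS,MW,Sk}, and in arbitrary codimension by De Lellis, Minter and Skorobogatova \cite{DMS}. The aim of this article is a much shorter proof of the regularity of the $(m-1)$-dimensional part of the singular set. It leads to the following global statement.

\begin{theorem}\label{t:global}
Let $m\geq2$, $n\geq\bar n\geq2$ and $q\geq3$. Let $\Sigma\subset\R^{m+n}$ be a complete embedded submanifold of dimension $m+\bar n$ and class $C^{3,\alpha_0}$, with $\alpha_0>0$, and let $U\subset\R^{m+n}$ be bounded and open. Let $T$ be an $m$-dimensional representative mod$(q)$, area-minimizing mod$(q)$ in $\Sigma\cap U$, with $\partial T=0$ mod$(q)$ in $U$.

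Let $\Sc$ be the set of points at which some tangent cone has an $(m-1)$-dimensional spine, and put $\mathcal R:=\Sing(T)\setminus\Sc$. Let $\mathcal F\subset\mathcal R$ consist of the points at which some tangent cone is a plane of multiplicity $q/2$, so that $\mathcal F=\emptyset$ if $q$ is odd. Then:
\begin{itemize}
\item[(a)] $\mathcal R\setminus\mathcal F$ is countably $(m-2)$-rectifiable;
\item[(b)] near each of its points, $\Sc$ is an $(m-1)$-dimensional $C^{1,\beta}$ submanifold without boundary, where $\beta=\beta(q,m,n,\bar n)>0$;
\item[(c)] if $q$ is odd, $T$ is an area-minimizing integral current in $U\setminus\overline\Sc$, and $\partial T\res U=q\cur\Sc$ for a continuous orientation of $\Sc$;
\item[(d)] the tangent cone is unique at every point of $\Sc$, and at $\Hc^{m-2}$-a.e.\ singular point of density less than $q/2$.
\end{itemize}
\end{theorem}

Given results which predate \cite{DMS}, Theorem \ref{t:global} reduces to the following local statement, whose proof occupies almost all of the article.

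\begin{theorem}\label{t:main}
Let $q$, $\Sigma$, $U$ and $T$ be as in Theorem \ref{t:global}, with $q$ odd or even. Suppose that a tangent cone to $T$ at $p\in U$ has an $(m-1)$-dimensional spine. Then $p$ has a neighborhood $U'$ such that
\[
\Sc\cap U'=\{x\in U':\Theta(T,x)\geq q/2\},
\]
and this set is a connected $(m-1)$-dimensional $C^{1,\beta}$ submanifold without boundary in $U'$, with $\beta=\beta(q,m,n,\bar n)>0$. In addition:
\begin{itemize}
\item[(a)] each $x\in\Sc\cap U'$ has density $q/2$ and a unique tangent cone, whose spine is $T_x\Sc$;
\item[(b)] the density is an integer less than $q/2$ at $\|T\|$-a.e.\ point of $U'\setminus\Sc$;
\item[(c)] $T$ is an area-minimizing integral current in $U'\setminus\Sc$;
\item[(d)] $\partial T\res U'=q\cur{\Sc\cap U'}$ for a continuous orientation of $\Sc\cap U'$.
\end{itemize}
\end{theorem}

Theorem \ref{t:main} is \cite[Theorem 1.2]{DMS} at full strength, including the independence of $\beta$ from the cone. For odd $q$, Theorem \ref{t:global} contains everything proved in \cite[Theorem 1.1]{DMS}. Indeed, almost everywhere uniqueness is established there for planes and unions of planes of density at most $q/2$ (see \cite[Theorem 10.2]{DMS}), and such densities are integers.

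For even $q$, \emph{Theorem \ref{t:global} falls short of} \cite[Theorem 1.1]{DMS}. That theorem also asserts (c), the rectifiability of $\mathcal F$, and almost everywhere uniqueness for planes and unions of planes of density $q/2$. Those assertions rest on center manifolds and on a decay theorem which is uniform as the cone flattens. We neither reprove nor use them.

The proof of Theorem \ref{t:main} in \cite{DMS} follows the blow-up method of Simon \cite{Sim} and Wickramasekera \cite{Wic}; see also Fleschler \cite{Fl} for the analogous boundary problem. One measures the distance of $T$ from an open book, that is, a union of half-planes (pages) with a common boundary. The pages can split at many scales. This calls for pruning and layering the book, a Whitney decomposition with several multivalued approximations, and a boundary theory for Dir-minimizers.

We never choose an approximating book. The quantity which decays is $W$, essentially the mass ratio minus that of the cone, and three observations control it.
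\begin{itemize}
\item[(1)] A point of density at least $q/2$ is the barycenter of $\|T\|$ in balls around it, up to an error of order $W$, rather than $W^{1/2}$. So such points nearly lie in the zero set of a smooth map, and Taylor's formula gives them improved flatness.
\item[(2)] The angle $\theta$ about a spine $V$ is a harmonic map from $T$, weighted by $\dist^2(\cdot,V)$, to a sphere. One test vector field then bounds its energy by its oscillation times the radial tilt of $T$, plus a small error from the spine.
\item[(3)] On $\spt T$, the angle stays within distance of order $W^{1/2}$ of at most $q$ values, up to a logarithmic loss near the spine.
\end{itemize}

Besides standard geometric measure theory, the proof of Theorem \ref{t:main} quotes the basic mod$(q)$ theory and a dimension bound from \cite{DLHMS}, the classification of cones from \cite{DLHMSS}, and a height bound for integral minimizers near parallel planes from \cite{DMS3} (see also \cite{KW}). All of these are also quoted without proof in \cite{DMS}.

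Several ideas are borrowed. Using the monotonicity formula along the spine, and the vector field in Lemma \ref{l:simon}, come from \cite{Sim}. Lemma \ref{l:integral} and Lemma \ref{l:gaps} are from \cite{DMS}, after \cite{DLHMSS} in codimension one; we include their short proofs. Subtracting two radial fields is the quantitative cone splitting used in \cite{NV}. The identity behind (1) is the mean value formula of \cite{MS}, and moments of a measure were used to prove flatness in \cite{DKT}. The identity behind (2) is classical for harmonic maps into a hemisphere, cf.\ \cite{HKW}. The slicing estimate used for (3) is that of Jerrard and Soner \cite{JS}, cf.\ \cite{AK}.

\subsection{Structure of article}
Section \ref{s:prelim} states the decay theorem and the results we quote. Section \ref{s:gaps} locates the points of high density. Observation (1) is proved in Section \ref{s:flat}, and the local forms of (2) and (3) in Section \ref{s:angle}. They are combined in Section \ref{s:decay}, and Section \ref{s:end} deduces the two theorems above.

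\subsection{Notation}
We write $\B_s(\xi)$ for open balls of $\R^{m+n}$, and $T_{\xi,s}$ for the image of $T$ under $x\mapsto(x-\xi)/s$. At $\|T\|$-a.e.\ point, $v^\perp$ is the component of a vector $v$ normal to the approximate tangent plane of $T$. Subspaces are compared through their orthogonal projections $\mathbf p$.

Put $K:=7m$. In the open set where $T$ is being considered, $\A$ is the supremum of the second fundamental form of $\Sigma$. The inequality $\mathbf c(\Sigma)\leq\eps$ means that, for every $x\in\Sigma$ in that set, $\Sigma\cap\B_K(x)$ is the graph over $T_x\Sigma$ of a function whose gradient has $C^{2,\alpha_0}$ norm at most $\eps$.

The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $q,m,n,\bar n$. Constants $\bar C$ may also depend on the cone $S$ fixed below.

\section{Preliminaries}\label{s:prelim}

\subsection{Main decay theorem}
We start from the classification of the cones.

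\begin{proposition}[{\cite[Proposition 3.5]{DLHMSS}}]\label{p:cones}
An area-minimizing cone mod$(q)$ with an $(m-1)$-dimensional spine $V$ has the form $\sum_iQ_i\cur{\mathbf H_i}$. Here the $\mathbf H_i$ are distinct half-planes with $\partial\cur{\mathbf H_i}=\cur V$ for one fixed orientation of $V$, and the integers $Q_i$ satisfy $1\leq Q_i<q/2$ and $\sum_iQ_i=q$.
\end{proposition}

Such a cone has at least three pages. Its density is $q/2$ on the spine and smaller elsewhere. We fix one such cone $S$, with spine $V_0$.

\begin{definition}
Let $Z=Z(T):=\{\Theta(T,\cdot)\geq q/2\}$, a relatively closed set. The \emph{density excess} at $\xi\in Z$ is
\[
W(\xi,s):=\omega_m\Big(\Theta(T,\xi)-\frac q2\Big)+\int_{\B_s(\xi)}\frac{|(x-\xi)^\perp|^2}{|x-\xi|^{m+2}}\dT .
\]
For Radon measures $\mu,\nu$, let $\bd(\mu,\nu)$ be the supremum of $\int f\,d(\mu-\nu)$ over $f\in C^1_c(\B_{100})$ with $|\nabla f|\leq1$.
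\end{definition}

The function $W$ is scale invariant and nondecreasing in $s$. Both of its terms are nonnegative, so
\begin{equation}\label{e:radial}
\int_{\B_s(\xi)}|(x-\xi)^\perp|^2\dT\leq s^{m+2}W(\xi,s).
\end{equation}

\begin{assumption}[with parameters $0<w\leq\eps\leq1$]\label{a:main}
\leavevmode
\begin{itemize}
\item[(i)] $T$ and $\Sigma$ are as in Theorem \ref{t:global} with $U=\B_{100}$, and $0\in Z$;
\item[(ii)] $\mathbf c(\Sigma)\leq\eps$ and $\bd(\|T\|,\|S\|)\leq\eps$;
\item[(iii)] $\A\leq w$, and $W(\xi,50)\leq w$ for all $\xi\in Z\cap\B_{20}$.
\end{itemize}
\end{assumption}

\begin{theorem}[Decay of the density excess]\label{t:decay}
There is $\beta=\beta(q,m,n,\bar n)\in(0,1)$ with the following property. Let $T$ and $p$ be as in Theorem \ref{t:main}, with tangent cone $S$, and let $0<\eps\leq1$. Then $T$ can be replaced by a rescaling $T_{p,t}$ such that, for all $\xi\in Z\cap\B_1$ and $0<s\leq\frac1{100}$, the current $T_{\xi,s}$ satisfies Assumption \ref{a:main} with parameters $\eps$ and $w=\eps s^{2\beta}$.
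\end{theorem}

\subsection{Consequences of monotonicity}
By \cite[Lemma 5.1]{DLHMS}, compactly supported vector fields $X$ satisfy
\begin{equation}\label{e:first}
\Big|\int\dv_TX\dT\Big|\lesssim\A\int|X|\dT .
\end{equation}
In particular, under Assumption \ref{a:main}, the monotonicity formula gives $\|T\|(\B_t(\xi))\lesssim t^m$ for all balls in $\B_{98}$.

\begin{lemma}\label{l:mono}
Let $\xi\in Z$, and suppose that $\|T\|(\B_t(\xi))\lesssim t^m$ for $t\leq s$. Then
\begin{gather}
\Big|s^{-m}\|T\|(\B_s(\xi))-\frac q2\omega_m-W(\xi,s)\Big|\lesssim\A s,\label{e:mass}\\
\Big|\int_{\B_s(\xi)}(x-\xi)\dT\Big|\lesssim s^{m+1}\big(W(\xi,s)+\A s\big),\label{e:bary}
\end{gather}
and, for $0<s_1<s_2\leq s/100$,
\begin{equation}\label{e:drift}
\bd(\|T_{\xi,s_1}\|,\|T_{\xi,s_2}\|)\lesssim\int_{s_1}^{s_2}\big(W(\xi,100t)^{1/2}+\A t\big)\frac{dt}t .
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi=0$ and $0<\sigma<s$. Let $\psi$ be the radial function which vanishes outside $\B_s$ and has $\nabla\psi=(\max\{|x|,\sigma\}^{-m}-s^{-m})x$ in $\B_s$. For an affine function $\ell$, the field $X=\ell\nabla\psi-\psi\nabla\ell$ satisfies
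\[
\dv_TX=\ell\,\dv_T\nabla\psi=m\ell\Big(\sigma^{-m}\mathbf 1_{\B_\sigma}-s^{-m}\mathbf 1_{\B_s}+\frac{|x^\perp|^2}{|x|^{m+2}}\mathbf 1_{\B_s\setminus\B_\sigma}\Big).
\]
It can be used in \eqref{e:first} by the usual approximation. Since $|\nabla\psi|\leq|x|^{1-m}$ and $|\psi|\leq s|x|^{1-m}$, we have $\int|X|\dT\lesssim s\sup_{\B_s}|\ell|$. Let $\sigma\downarrow0$. The choice $\ell=1$ gives \eqref{e:mass}, and the coordinate functions give \eqref{e:bary}.

For $f$ as in the definition of $\bd$,
\[
-t\frac d{dt}\int f\,d\|T_{0,t}\|=\int(mf+x\cdot\nabla f)\,d\|T_{0,t}\|=\int\big(\dv_{T_{0,t}}(fx)+x^\perp\cdot\nabla f\big)\,d\|T_{0,t}\| .
\]
Now \eqref{e:drift} follows from \eqref{e:first}, \eqref{e:radial} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Passing to integral currents}
We use two known dimension bounds. The points at which all tangent cones have spines of dimension at most $m-2$ form a set of dimension at most $m-2$, by Almgren's stratification. For each integer $Q<q/2$, the same bound holds for the singular points of density $Q$, by \cite[Theorem 1.7]{DLHMS}.

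\begin{lemma}\label{l:integral}
Let $O$ be an open set.
\begin{itemize}
\item[(a)] If $T$ is as in Theorem \ref{t:global} and $O\subset U\setminus Z$, then $T$ is an area-minimizing integral current without boundary in $O$.
\item[(b)] Let $T_k$ be integral currents in $O$ with locally bounded masses and boundary masses. Suppose that $T_k\to S'$ mod$(q)$ and $\|T_k\|\rightharpoonup\|S'\|$ in $O$, where $S'$ is a cone as in Proposition \ref{p:cones}. Then $T_k\rightharpoonup S'$ in $O$ as currents.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{p:cones}, $O$ misses $\Sc$. The two bounds above therefore give $\Hc^{m-1}(\Sing(T)\cap O)=0$. Near a regular point of $O$ the multiplicity is less than $q/2$, so the representative is unique and has no boundary. Hence the flat $(m-1)$-chain $\partial T$ has $\Hc^{m-1}$-null support in $O$, and it vanishes there by \cite[4.1.20]{Fed}. Integral competitors are also competitors mod$(q)$.

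(b) Any limit given by the Federer--Fleming theorem is congruent to $S'$ and has mass measure at most $\|S'\|$. It equals $S'$, because $Q_i$ is the only integer in $[-Q_i,Q_i]$ congruent to $Q_i$.
\end{proof}

\subsection{The height bound near parallel planes}
Below, $\Cyl_t$ is the cylinder over $\B_t\cap\pi$, and $\bar\eps$ is a fixed small constant.

\begin{theorem}[{\cite[Theorem 3.2]{DMS3}}]\label{t:height}
Let $T$ be an area-minimizing integral current in $\Sigma\cap\B_K$ without boundary in $\B_K$, where $0\in\Sigma$ and $\mathbf c(\Sigma)\leq\bar\eps$. Let $\pi\subset T_0\Sigma$ be an oriented $m$-plane and $Q$ a positive integer. Suppose that
\[
\spt T\cap\Cyl_2\subset\B_3,\qquad(\mathbf p_\pi)_\sharp(T\res\Cyl_2)=Q\cur{\B_2\cap\pi},\qquad\|T\|(\Cyl_2)\leq(Q+\tfrac1{10})\omega_m2^m .
\]
Let $\Pi$ be a union of $N$ translates of $\pi$, with $E:=\int_{\Cyl_2}\dist^2(x,\Pi)\dT\leq1$. Then
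\[
\sup_{\spt T\cap\Cyl_1}\dist^2(\cdot,\Pi)+\int_{\Cyl_1}|\vec T-\vec\pi|^2\dT\leq C(Q,N,m,n,\bar n)\,(E+\A^2).
\]
\end{theorem}

The reference assumes $m\geq3$. For $m=2$, apply it to $T\times\cur\R$.

\section{Absence of gaps}\label{s:gaps}

\begin{lemma}\label{l:gaps}
Let $T_k$ satisfy Assumption \ref{a:main} with $\eps_k\to0$. After passing to a subsequence, and replacing $S$ by $-S$ if necessary:
\begin{itemize}
\item[(a)] $Z(T_k)\to V_0$ in Hausdorff distance, locally in $\B_{100}$;
\item[(b)] in each open $O\Subset\B_{100}\setminus V_0$, the $T_k$ are eventually area-minimizing integral currents without boundary, and $T_k\rightharpoonup S$.
\end{itemize}
\end{lemma}

\begin{proof}
By the compactness theorem \cite[Proposition 5.2]{DLHMS}, a subsequence converges mod$(q)$ in $\B_{100}$ to a minimizer mod$(q)$ whose mass measure is $\lim\|T_k\|=\|S\|$. By the constancy theorem mod$(q)$, this minimizer is $\sum_i\pm Q_i\cur{\mathbf H_i}$. Proposition \ref{p:cones} forces the signs to agree, so we may assume that it is $S$.

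The density is upper semicontinuous, so $Z(T_k)$ can accumulate only on $V_0$. Lemma \ref{l:integral} then gives (b). Suppose that a ball centered on $V_0$ missed $Z(T_k)$ for infinitely many $k$. The same lemma would give $\partial S=0$ in that ball, contradicting $\partial S=\pm q\cur{V_0}$. This proves (a).
\end{proof}

\section{Flatness of the set of high density}\label{s:flat}

Fix a smooth, radially nonincreasing $\varphi$ which equals $1$ near the origin and has compact support in $\B_1$. Put $g(x):=\varphi(x)x$ and
\[
\bb(\xi):=\int g(x-\xi)\dT(x),\qquad L:=D\bb(0),\qquad V(T):=\ker(\mathbf p_{V_0^\perp}\circ L).
\]

\begin{proposition}\label{p:flat}
Let $T$ satisfy Assumption \ref{a:main}, with $\eps$ small depending on $S$. Then $V(T)$ has dimension $m-1$, $|V(T)-V_0|\leq\bar C\eps$, and
\begin{equation}\label{e:flat}
\dist(\xi,V(T))\leq\bar C\big(|\xi|^2\sqrt w+w\big)\qquad\text{for all }\xi\in Z\cap\B_1 .
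\end{equation}
If $T'$ is another such current, then $|V(T)-V(T')|\leq\bar C\,\bd(\|T\|,\|T'\|)$.
\end{proposition}

\begin{proof}
Let $\xi\in\B_1$ and $v\in\R^{m+n}$. Applying \eqref{e:first} to the fields $g_j(x-\xi)v$ gives
\[
\partial_v\bb(\xi)=-\int Dg(x-\xi)v^\perp\dT+O(\A|v|).
\]
The same argument applies to the derivatives of $g$, so
\begin{equation}\label{e:db}
\sup_{\B_1}\big(|\partial_v\bb|+|D\partial_v\bb|\big)\lesssim N(v):=\Big(\int_{\B_2}|v^\perp|^2\dT\Big)^{1/2}+\A|v|.
\end{equation}
The gradient of $\varphi$ is tangent to the cone $S$, so for $S$ the formula gives $L_0v=-\int\varphi v^\perp d\|S\|$. Thus $L_0$ is symmetric. Its kernel is the intersection of the planes containing the pages, which is $V_0$. Since $L=-\int Dg\dT$ is a Lipschitz function of $\|T\|$ for $\bd$, the restriction of $\mathbf p_{V_0^\perp}L$ to $V_0^\perp$ is invertible, with inverse bounded by $\bar C$. This proves all assertions other than \eqref{e:flat}, and it shows that $\dist(\xi,V(T))\leq\bar C|L\xi|$.

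For $\xi\in Z\cap\B_2$ we have $\xi^\perp=x^\perp-(x-\xi)^\perp$, so \eqref{e:radial} gives $N(\xi)\lesssim\sqrt w$. By Lemma \ref{l:gaps} we can choose $m-1$ points of $Z$ close to an orthonormal basis of $V_0$. Their span $V$ is close to $V_0$. As $N$ is a seminorm,
\[
N(v)\lesssim|v|\sqrt w\qquad\text{for }v\in V.
\]
Write $\xi\in Z\cap\B_1$ as $z+y\in V\oplus V^\perp$. Then
\[
|y|\leq\bar C|Ly|\leq\bar C\big(N(\xi)+N(z)\big)\leq\bar C\sqrt w .
\]
By \eqref{e:db}, at every point of $\B_1$,
\[
|D^2\bb[\xi,\xi]|\leq|D^2\bb[z,\xi+y]|+|D^2\bb[y,y]|\leq\bar C\big(|\xi|^2\sqrt w+w\big).
\]
Finally, integrating \eqref{e:bary} over the radius gives $|\bb(0)|+|\bb(\xi)|\lesssim w$. Taylor's formula yields $|L\xi|\leq\bar C(|\xi|^2\sqrt w+w)$.
\end{proof}

\section{Estimates for the angle about the spine}\label{s:angle}

\subsection{Cylindrical coordinates}
Let $V$ be an oriented $(m-1)$-dimensional subspace with orthonormal basis $v_1,\dots,v_{m-1}$. Write $x=z+y\in V\oplus V^\perp$ and, off $V$,
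\[
r:=|y|,\qquad\theta:=y/r,\qquad\Phi(x):=(z,r)\in\mathbb H:=V\times(0,\infty).
\]
Orient the plane $\pi_x:=V\oplus\R\theta(x)$ so that $D\Phi:\pi_x\to V\times\R$ preserves orientation. We use three measures of tilt:
\[
e_V:=\sum_i|v_i^\perp|^2,\qquad e:=e_V+|\theta^\perp|^2,\qquad e_o:=1-\vec T\cdot\vec\pi_x=\tfrac12|\vec T-\vec\pi_x|^2 .
\]
Here $2e$ is the squared distance between the tangent plane of $T$ and $\pi_x$, and $e_o$ is the oriented counterpart of $e$. Since $rD\theta=\mathbf p_{V^\perp}-\theta\otimes\theta$ is an orthogonal projection, taking traces gives
\begin{equation}\label{e:traces}
\dv_Ty=1+e_V,\qquad r^2|\nabla_T\theta|^2=r\,\dv_T\theta=e .
\end{equation}

We call $T$ \emph{$q$-sheeted over} a bounded open set $\Omega\subset\mathbb H$ if it is an area-minimizing integral current without boundary in $\Phi^{-1}(\Omega)$, and $\Phi_\sharp(T\res\Phi^{-1}(\Omega))=q\cur\Omega$. In that case, for bounded Borel $f$ vanishing outside $\Omega$,
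\begin{equation}\label{e:degree}
\int f\circ\Phi\dT=q\int_\Omega f+\int(f\circ\Phi)\,e_o\dT .
\end{equation}

\subsection{Two variational identities}
In this subsection $T$ satisfies Assumption \ref{a:main}. The first identity compares $W$ with the oriented tilt away from $V$.

\begin{lemma}\label{l:simon}
Let $0<R\leq9$. Let $\varphi$ be a smooth nonincreasing function on $[0,\infty)$ which is constant near $0$ and vanishes on $[R,\infty)$. Let $\chi\in C_c^\infty((0,R))$ be nonnegative with integral $1$, and put
\[
f(z,r):=\chi(r)\int_0^\infty\varphi\big(\sqrt{|z|^2+t^2}\big)\,dt .
\]
If $T$ is $q$-sheeted over a neighborhood of $\spt f$, then
\[
\Big|\int_0^R|\varphi'(s)|s^mW(0,s)\,ds-\int(f\circ\Phi)\,e_o\dT\Big|\leq C_{\varphi,\chi}\Big(\int_{\B_{\sqrt2R}}\big(e_V+|y^\perp|^2\big)\dT+\A\Big).
\]
\end{lemma}

\begin{proof}
The function $G(x):=\varphi(|x|)-f(\Phi(x))$ is smooth, depends only on $(z,r)$, and has $\int_0^\infty G\,dr=0$ for every $z$. Hence $\psi(x):=\int_0^1G(z+ty)\,dt$ is smooth, is supported in $\{|z|\leq R,\ r\leq R\}$, and solves $\psi+r\partial_r\psi=G$. By \eqref{e:traces},
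\[
\dv_T(\psi y)=G+\psi e_V-y^\perp\cdot(\nabla\psi)^\perp .
\]
We have $\nabla\psi=\nabla_z\psi+(r^{-1}\partial_r\psi)y$, and $|r^{-1}\partial_r\psi|\leq\sup|D^2\psi|$. So the last two terms are bounded by $C_{\varphi,\chi}(e_V+|y^\perp|^2)$, and \eqref{e:first} bounds $|\int G\dT|$ by the right side of the claimed inequality.

The functions $\varphi(|\cdot|)$ and $f$ have the same integral $I$ over $\mathbb H$. By \eqref{e:mass},
\[
\int\varphi(|x|)\dT=qI+\int_0^R|\varphi'(s)|s^mW(0,s)\,ds+O(\A).
\]
Subtracting \eqref{e:degree} completes the proof.
\end{proof}

The second identity is the harmonic map equation for $\theta$.

\begin{lemma}\label{l:harmonic}
Let $\psi\in C_c^\infty(\B_{100}\setminus V)$ depend only on $(z,r)$. Let $a$ be a locally constant map from a neighborhood of $\spt T\cap\spt\psi$ to the unit sphere of $V^\perp$. Then
\[
\int\psi\,(a\cdot\theta)\,e\dT\lesssim\int r|\theta-a|\big(|(\nabla\psi)^\perp|+\A|\psi|\big)\dT .
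\]
\end{lemma}

\begin{proof}
Put $Y:=(a\cdot y)\theta-ra$, so that $|Y|\leq r|\theta-a|$. The terms $\theta\cdot\nabla_T(a\cdot y)$ and $a\cdot\nabla_Tr$ are equal, so \eqref{e:traces} gives
\[
\dv_TY=(a\cdot y)\dv_T\theta=(a\cdot\theta)\,e .
\]
Moreover $Y\perp\pi_x$ and $\nabla\psi\in\pi_x$, whence $Y\cdot\nabla_T\psi=-Y\cdot(\nabla\psi)^\perp$. Apply \eqref{e:first} to $\psi Y$, which is smooth near $\spt T$.
\end{proof}

\subsection{A height bound for the angle}
To use Lemma \ref{l:harmonic} we must find $a$. Let $D_t\subset\mathbb H$ be the open disc of radius $t\leq4$ centered at $(0,10)$, and put $O_t:=\Phi^{-1}(D_t)$. For $\zeta\in\mathbb H$ let
\[
\Gamma(\zeta):=\theta\big(\spt T\cap\Phi^{-1}(\zeta)\big).
\]

\begin{proposition}\label{p:angle}
There is $\lambda_0=\lambda_0(q,m,n,\bar n)>0$ with the following property. Let $T$ be $q$-sheeted over $D_4$, with $\mathbf c(\Sigma)\leq\bar\eps$. Suppose that $0<\lambda\leq\lambda_0$ and
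\[
\Big(\int_{O_4}e\dT\Big)^{1/2}+\int_{O_4}e_o\dT+\A\leq\lambda .
\]
Then:
\begin{itemize}
\item[(a)] there is a set $\Lambda$ of at most $q$ unit vectors of $V^\perp$ whose Hausdorff distance from $\Gamma(\zeta)$ is at most $C\lambda$, for every $\zeta\in D_1$;
\item[(b)] $\int_{O_1}e_o\dT\lesssim\lambda^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{e:degree}, $\|T\|(O_4)\leq q|D_4|+\lambda$. So, by monotonicity, $\|T\|(\B_\rho(x))$ is comparable to $\rho^m$ whenever $x\in\spt T\cap O_3$ and $\rho\leq1$.

\smallskip
\emph{Step 1: an $L^1$ estimate.} For a.e.\ $\zeta\in D_4$, the slice $T_\zeta:=\langle T,\Phi,\zeta\rangle$ is a finite sum of points with integer coefficients adding up to $q$. Thus $\mathbf M(T_\zeta)\geq q$. Also $\int_{D_4}\mathbf M(T_\zeta)\,d\zeta\leq\|T\|(O_4)$, so $\mathbf M(T_\zeta)=q$ outside a set of measure at most $\lambda$.

For a smooth $1$-Lipschitz function $F$ on $V^\perp$, put $M_F(\zeta):=T_\zeta(F\circ\theta)$. Over $D_4$ we have
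\[
\Phi_\sharp\big(T\res(F\circ\theta)\big)=M_F\cur{D_4},\qquad\partial\big(T\res(F\circ\theta)\big)=-T\res d(F\circ\theta).
\]
Hence $M_F\in BV(D_4)$, with $|DM_F|\lesssim\nu:=\Phi_\sharp(|\nabla_T\theta|\,\|T\|\res O_4)$. By \eqref{e:traces}, $\nu(D_4)\lesssim\lambda$. If $\overline M_F$ denotes the mean over $D_4$, the pointwise Poincar\'e inequality gives
\[
|M_F(\zeta)-\overline M_F|\lesssim P(\zeta):=\int|\zeta-\zeta'|^{1-m}d\nu(\zeta')\qquad\text{for a.e.\ }\zeta .
\]
Using a countable dense family, we may take the null set independent of $F$ and allow every $1$-Lipschitz $F$.

As $\int_{D_4}P\lesssim\lambda$, there is $\zeta_0\in D_1$ outside this null set with $\mathbf M(T_{\zeta_0})=q$ and $P(\zeta_0)\lesssim\lambda$. Set
\[
\Lambda:=\theta(\spt T_{\zeta_0}),\qquad F:=\dist(\cdot,\Lambda),\qquad h:=F\circ\theta\leq2 .
\]
Then $M_F(\zeta_0)=0$, so $|\overline M_F|\lesssim\lambda$. Therefore
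\begin{equation}\label{e:L1}
\int_{O_4}h\dT=|D_4|\,\overline M_F+\int_{O_4}h\,e_o\dT\lesssim\lambda .
\end{equation}

For $2\leq t\leq3$ put $u(t):=\lambda+\sup_{\spt T\cap O_t}h$. If $x\in\spt T\cap O_3$, then $h\geq h(x)/2$ on $\B_{h(x)/2}(x)$. So \eqref{e:L1} implies the crude bound
\begin{equation}\label{e:crude}
u(3)\lesssim\lambda^{1/(m+1)} .
\end{equation}
The open $2u(t)$-neighborhood of $\Lambda$ in $V^\perp$ has at most $q$ connected components $G$, each of diameter at most $4q\,u(t)$. We call the currents $T\res(O_t\cap\theta^{-1}(G))$ the \emph{clusters at level $t$}. In $O_t$ they add up to $T$ and have disjoint supports. So each is area-minimizing and has no boundary there.

\smallskip
\emph{Step 2: at a small scale the sheets of a cluster are nearly parallel.} Let $T'$ be the cluster at level $t$ given by $G$. Let $0<\rho\leq1/K$ and $x\in\spt T'\cap O_{t-K\rho}$, and write $u=u(t)$. We claim that, if $\lambda\leq c\rho^{m+1}$ with $c$ small, then
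\begin{equation}\label{e:small}
\rho^{-2}h(x)^2+\rho^{-m}\int_{\B_\rho(x)}e_o\,d\|T'\|\lesssim E:=u^2+\rho^{-m-2}\lambda u .
\end{equation}
By \eqref{e:crude}, both $u/\rho$ and $E$ are as small as we wish when $c$ is small.

Since $\|T'\|(\B_\rho(x))\gtrsim\rho^m$, some point of $\spt T'\cap\B_\rho(x)$ has $e\lesssim\rho^{-m}\lambda^2\leq E$. Project the tangent plane at that point onto $T_x\Sigma$, which moves it by at most $C\A\rho$. On $\spt T'$ the angle oscillates by at most $4qu$. So we obtain an $m$-plane $\pi\subset T_x\Sigma$ which, suitably oriented, satisfies
\begin{equation}\label{e:plane}
|\vec\pi-\vec\pi_{x'}|\lesssim E^{1/2}\qquad\text{for all }x'\in\spt T' .
\end{equation}
Write $x=z+r\theta$, and for $a\in G$ put $\Pi_a:=z+ra+\pi$. For $x'=z'+r'\theta'$ in $\spt T'\cap\B_{K\rho}(x)$,
\[
x'-(z+ra)=\big[z'-z+(r'-r)\theta\big]+r'(\theta'-a)+(r'-r)(a-\theta).
\]
The bracket lies in $\pi_x$ and has length at most $K\rho$. Hence
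\begin{equation}\label{e:parallel}
\dist(x',\Pi_a)\lesssim|\theta'-a|+\rho E^{1/2}.
\end{equation}

We check that Theorem \ref{t:height} applies to $T'_{x,\rho}\res\B_K$. Taking $a=\theta$ in \eqref{e:parallel} shows that its height over $\pi$ is small. By the constancy theorem, its projection over $\B_2\cap\pi$ has a constant integer multiplicity $Q$. By \eqref{e:plane}, its mass in $\Cyl_2$ exceeds $Q\omega_m2^m$ by at most $C(\rho^{-m}\lambda+E)$, which is small. The upper and lower mass bounds then give $1\leq Q\leq C$.

Let $\Pi:=\bigcup_{a\in\Lambda\cap G}\Pi_a$. Any point of $\Lambda$ nearest to $\theta'$ belongs to $G$. So \eqref{e:parallel} and \eqref{e:L1} give
\[
\int_{\B_{K\rho}(x)}\dist^2(\cdot,\Pi)\,d\|T'\|\lesssim u\int_{O_4}h\dT+\rho^{m+2}E\lesssim\rho^{m+2}E .
\]
As $\A^2\leq E$, the theorem yields
\[
\rho^{-2}\dist^2(x,\Pi)+\rho^{-m}\int_{\B_\rho(x)}|\vec T-\vec\pi|^2d\|T'\|\lesssim E .
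\]
For $a\in\Lambda\cap G$, the vector $\theta-a$ is a short chord of the unit sphere of $V^\perp$. It is nearly orthogonal to $\pi_x$, hence to $\pi$. Since $r\geq6$, we get $\dist(x,\Pi_a)\geq|\theta-a|\geq h(x)$. Together with \eqref{e:plane}, this proves \eqref{e:small}.

\smallskip
\emph{Step 3: absorption.} By \eqref{e:small}, $h(x)\lesssim\rho u+\rho^{-m/2}(\lambda u)^{1/2}$. Young's inequality shows that, for all $\rho$ below a constant,
\[
u(t-K\rho)\leq\tfrac12u(t)+C\rho^{-m-1}\lambda\qquad\text{whenever }2\leq t-K\rho<t\leq3 .
\]
This holds trivially when $\lambda>c\rho^{m+1}$ as well, since $u$ is bounded. Take $\rho_j=\rho_0(2/3)^{j/(m+1)}$, $t_0=2$ and $t_{j+1}=t_j+K\rho_j$, with $\rho_0$ so small that $t_j\leq3$ for all $j$. Iterating,
\[
u(2)\lesssim\lambda\sum_j(3/4)^j\lesssim\lambda .
\]

Now use \eqref{e:small} with $t=2$ and $\rho=1/K$. The support of each cluster in $O_1$ is covered by boundedly many balls of radius $\rho$ centered on it, so (b) follows.

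For (a), we already know that $\Gamma(\zeta)$ lies within $C\lambda$ of $\Lambda$. Conversely, each $a\in\Lambda$ is the angle of a point of $\spt T\cap O_1$. The cluster at level $2$ through this point has mass at least a positive constant. That mass is also at most $k|D_2|+\lambda$, where $k\cur{D_2}$ is the image of the cluster under $\Phi$. Thus $k\geq1$ if $\lambda_0$ is small. The support of the cluster then meets every fiber over $D_2$, and so $\dist(a,\Gamma(\zeta))\leq4q\,u(2)$.
\end{proof}

\section{Proof of Theorem \ref{t:decay}}\label{s:decay}

\subsection{Improvement at one scale}

\begin{proposition}\label{p:improve}
There is $\delta=\delta(q,m,n,\bar n)\in(0,\frac1{10})$ with the following property. Let $T$ satisfy Assumption \ref{a:main}, with $\eps$ small depending on $S$. Suppose that
\begin{itemize}
\item[(i)] $\A\leq\delta^2w$;
\item[(ii)] $\int_{\B_5}|x^\perp|^2\dT\leq\delta^2w$;
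\item[(iii)] $Z\cap\B_{20}$ lies within distance $\delta\sqrt w$ of an $(m-1)$-dimensional subspace $V$.
\end{itemize}
Then $W(0,1)\leq w/2$.
\end{proposition}

\begin{proof}
We fix $\delta$ at the end, and take $\eps$ (hence $w$) small in terms of $\delta$ and $S$. The constants in $\lesssim$ depend on neither. We use cylindrical coordinates about $V$.

By Lemma \ref{l:gaps}(a) and (iii), $V\to V_0$ as $\eps\to0$. So we may assume that each point of $V\cap\overline\B_{18}$ is within $\delta/(10m)$ of $Z$. By Lemma \ref{l:gaps}(b) and the constancy theorem, we may also assume that $T$ is $q$-sheeted over $\{|z|<10,\ \delta/4<r<10\}$, for a suitable orientation of $V$.

\smallskip
\emph{Step 1: tilt along the spine.} We claim that
\begin{equation}\label{e:spine}
\int_{\B_s(\bar z)}\big(s^2e_V+|y^\perp|^2\big)\dT\lesssim s^{m+2}w\qquad\text{for }\bar z\in V\cap\overline\B_5,\quad\delta\leq s\leq13 .
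\end{equation}
Choose $\xi_0,\dots,\xi_{m-1}\in Z$ within $s/(10m)$ of $\bar z,\ \bar z+sv_1,\dots,\bar z+sv_{m-1}$ respectively, and let $z_i:=\mathbf p_V(\xi_i)$. By (iii), $|\xi_i-z_i|\leq s\sqrt w$. So \eqref{e:radial}, applied on $\B_{3s}(\xi_i)$, gives
\[
\int_{\B_s(\bar z)}|(x-z_i)^\perp|^2\dT\lesssim s^{m+2}w .
\]
By subtraction the same bound holds for $(z_i-z_0)^\perp$. For $i\geq1$, the vectors $(z_i-z_0)/s\in V$ are within $1/(5m)$ of the basis $v_i$, which bounds the term $s^2e_V$. The other term is then bounded using $y=(x-z_0)-(z-z_0)$.

Covering $\B_5\cap\{r\leq2\delta\}$ by $C\delta^{1-m}$ balls $\B_{3\delta}(\bar z)$, we deduce
\begin{equation}\label{e:tube}
\int_{\B_5\cap\{r\leq2\delta\}}\big(e_V+\delta^{-2}|y^\perp|^2\big)\dT\lesssim\delta w,\qquad\|T\|(\B_5\cap\{r\leq2\delta\})\lesssim\delta .
\end{equation}

\smallskip
\emph{Step 2: oscillation of the angle.} Apply Lemma \ref{l:simon} with $R=9$, with $\varphi>0$ on $[0,9)$, and with $\chi$ supported in $[\delta/2,8]$ and positive on $[3\delta/5,7]$. Together with \eqref{e:spine} for $s=13$, it gives
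\begin{equation}\label{e:apriori}
\int_{\{|z|\leq7,\ 3\delta/5\leq r\leq7\}}e_o\dT\leq C_\delta w .
\end{equation}
Let $\Omega:=\{|z|\leq5,\ \delta\leq r\leq5\}$ and $\bar\zeta=(\bar z,\bar r)\in\Omega$. We apply Proposition \ref{p:angle} to $T_{\bar z,\bar r/10}$ with $\lambda=C\sqrt w$. The bound on $e=e_V+r^{-2}|y^\perp|^2$ comes from \eqref{e:spine} with $s=2\bar r$. The bound on $e_o$ comes from \eqref{e:apriori}, because $\delta^{-m}C_\delta w\leq\sqrt w$ for small $\eps$. Hence $\Gamma(\zeta)$ and $\Gamma(\bar\zeta)$ are at Hausdorff distance at most $C\sqrt w$ whenever $|\zeta-\bar\zeta|<\bar r/10$.

Every point of $\Omega$ can be joined to $(0,5)$ by at most $C|\log\delta|$ such steps, moving first in $r$ and then in $z$. Let $\Lambda$ be the set provided at $(0,5)$. Then $\theta(\spt T\cap\Phi^{-1}(\Omega))$ lies within $\eta:=C|\log\delta|\sqrt w$ of $\Lambda$.

Choose one point of $\Lambda$ in each component of its open $2\eta$-neighborhood, and let $a(x)$ be the point chosen in the component containing $\theta(x)$. The map $a$ is locally constant near $\spt T\cap\Phi^{-1}(\Omega)$, and
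\begin{equation}\label{e:osc}
|\theta-a|\leq4q\eta\lesssim|\log\delta|\sqrt w .
\end{equation}
In particular $a\cdot\theta\geq\frac12$ for small $\eps$.

\smallskip
\emph{Step 3: energy of the angle.} Let $\psi=\psi_1(|x|)\psi_2(r)$ be a product of standard cutoffs. We take $\psi_1=1$ on $[0,4]$ and $\psi_1=0$ on $[5,\infty)$, while $\psi_2=0$ on $[0,\delta]$ and $\psi_2=1$ on $[2\delta,\infty)$. Then
\[
r|(\nabla\psi)^\perp|\lesssim|x^\perp|+\delta^{-1}|y^\perp|\mathbf 1_{\{r\leq2\delta\}} .
\]
By (ii), \eqref{e:tube} and the Cauchy--Schwarz inequality, the integral of the right side over $\B_5$ is at most $C\delta\sqrt w$. Lemma \ref{l:harmonic}, \eqref{e:osc} and (i) now give
\begin{equation}\label{e:gain}
\int_{\B_4\cap\{r\geq2\delta\}}e\dT\lesssim\delta|\log\delta|\,w .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{e:gain} and \eqref{e:tube},
\[
\int_{\B_4}\big(e_V+|y^\perp|^2\big)\dT\lesssim\delta|\log\delta|\,w .
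\]
For centers $\bar\zeta$ in $\{|z|\leq2,\ 1\leq r\leq2\}$, the estimates \eqref{e:gain} and \eqref{e:apriori} allow us to apply Proposition \ref{p:angle} again, now with $\lambda^2=C\delta|\log\delta|\,w$. Part (b) and a finite covering give
\[
\int_{\{|z|\leq2,\ 1\leq r\leq2\}}e_o\dT\lesssim\delta|\log\delta|\,w .
\]
Use Lemma \ref{l:simon} with $R=2$, $\varphi=1$ on $[0,1]$, and $\chi$ supported in $(1,2)$. Since $W$ is nondecreasing, it yields $W(0,1)\leq C\delta|\log\delta|\,w$. We fix $\delta$ with $C\delta|\log\delta|\leq\frac12$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{t:decay}]
We may assume that $\eps$ is small enough for Propositions \ref{p:flat} and \ref{p:improve}. Define $\rho$ and $\beta$ by
\[
\log\frac1{100\rho}=5^{m+2}\delta^{-2},\qquad\rho^{2\beta}=\frac12 .
\]
They do not depend on $S$. We will choose a large integer $J$ and then a small $w_0>0$, both depending on $S$, with $w_0$ depending also on $\eps$. Put $w_k:=2^{-k}w_0$. We prove by induction that
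\begin{equation}\label{e:ind}
W(\xi,\rho^k)\leq w_k\qquad\text{for all }\xi\in Z\cap\B_{1+\rho^k}.
\end{equation}

Along a sequence of rescalings $T_{p,t}\to S$, the sets $Z$ accumulate only on $V_0$. Moreover $S_{\xi,s}=S$ for $\xi\in V_0$. By \eqref{e:mass}, we can therefore replace $T$ by a rescaling such that $\A\leq w_0$, $\mathbf c(\Sigma)\leq\eps$, $\|T\|(\B_4)\lesssim1$, and
\[
W(\xi,1)\leq w_J,\qquad\bd(\|T_{\xi,1/100}\|,\|S\|)\leq\eps/2\qquad\text{for all }\xi\in Z\cap\B_2 .
\]
This gives \eqref{e:ind} for $k\leq J$.

Suppose that \eqref{e:ind} holds up to some $k\geq J$, and let $\xi\in Z\cap\B_{1+\rho^{k+1}}$. For $\rho^{k+1}\leq s\leq\frac1{100}$, estimate \eqref{e:drift} gives
\[
\bd(\|T_{\xi,s}\|,\|S\|)\leq\frac\eps2+C\sum_{j\leq k}\sqrt{w_j}\leq\eps,
\]
provided $w_0$ is small. If $j\leq k$ and $s\leq\rho^j/100$, then $\B_{20s}(\xi)\subset\B_{1+\rho^j}$ and $\A s\leq w_j$. Thus, for every $j\leq k$,
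\begin{equation}\label{e:ass}
T_{\xi,s}\text{ satisfies Assumption \ref{a:main} with }w=w_j\quad\text{if }\rho^{k+1}\leq s\leq\rho^j/100 .
\end{equation}

We look for a scale $s\in[\rho^{k+1},\rho^k/100]$ at which Proposition \ref{p:improve} applies to $T_{\xi,s}$ with $w=w_k$. By Fubini's theorem,
\[
\int_{\rho^{k+1}}^{\rho^k/100}\Big(s^{-m-2}\int_{\B_{5s}(\xi)}|(x-\xi)^\perp|^2\dT\Big)\frac{ds}s\leq5^{m+2}W(\xi,\rho^k)\leq5^{m+2}w_k .
\]
By the choice of $\rho$, hypothesis (ii) holds for some $s$ in this interval. Hypothesis (i) holds for large $J$, because $\A s\leq(2\rho)^Jw_k$.

For (iii), let $s':=\rho^{k-J}/100$, so that $\tau:=s/s'\in[\rho^{J+1},\rho^J]$. By \eqref{e:ass}, Proposition \ref{p:flat} applies to $T_{\xi,s'}$ with $w=2^Jw_k$. After rescaling, it shows that $Z(T_{\xi,s})\cap\B_{20}$ lies within distance
\[
\bar C\big(\tau\sqrt{2^Jw_k}+\tau^{-1}2^Jw_k\big)\leq\bar C\big((\sqrt2\rho)^J+2^J\rho^{-J-1}\sqrt{w_0}\big)\sqrt{w_k}
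\]
of $V(T_{\xi,s'})$. This is at most $\delta\sqrt{w_k}$ if we choose first $J$ large and then $w_0$ small.

Proposition \ref{p:improve} gives $W(\xi,\rho^{k+1})\leq W(\xi,s)\leq w_{k+1}$, which closes the induction.

For $\xi\in Z\cap\B_1$, statement \eqref{e:ass} now holds for all $k\geq J$. Given $s\leq\frac1{100}$, choose $j$ with $\rho^{j+1}<100s\leq\rho^j$. Then $w_j\leq2w_0(100s)^{2\beta}\leq\eps s^{2\beta}$ if $w_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Theorem \ref{t:global}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:decay} with $\eps$ small, and let $\xi\in Z\cap\B_1$. Since $W(\xi,s)\to0$ as $s\to0$, we have $\Theta(T,\xi)=q/2$. By \eqref{e:drift},
\begin{equation}\label{e:cauchy}
\bd(\|T_{\xi,s'}\|,\|T_{\xi,s}\|)\lesssim\sqrt\eps\,s^\beta\qquad\text{for }0<s'<s\leq\tfrac1{200}.
\end{equation}
By Proposition \ref{p:flat}, the subspaces $V(T_{\xi,s})$ converge to some $V_\xi$, with $|V(T_{\xi,s})-V_\xi|\leq\bar C\sqrt\eps s^\beta$ and $|V_\xi-V_0|\leq\bar C\eps$.

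Use coordinates $x=z+y\in V_0\oplus V_0^\perp$. Let $D:=V_0\cap\B_{1/2000}$ and $U':=\{z\in D,\ |y|<\frac1{2000}\}$. For $\xi,\xi'\in Z\cap U'$, estimate \eqref{e:flat} at scale $s=2|\xi'-\xi|$ gives
\begin{equation}\label{e:holder}
\dist(\xi'-\xi,V_\xi)\leq\bar C\sqrt\eps\,|\xi'-\xi|^{1+\beta}.
\end{equation}
So $Z\cap U'$ is the graph of a $\frac12$-Lipschitz map $\gamma$ over a set $D'\subset D$. As $\gamma(0)=0$ and $Z$ is closed, $D'$ is relatively closed in $D$.

Suppose that $D'\neq D$. Then some open ball in $D\setminus D'$ has on its boundary the projection of a point $\xi\in Z\cap U'$. Let $v\in V_0$ be the inner unit normal there. By Lemma \ref{l:gaps}(a) and the smallness of $\eps$, the set $Z(T_{\xi,s})$ meets $\B_{1/2}(v)$ for all small $s$. This produces points of $D'$ in the ball, a contradiction.

Thus $D'=D$. Writing $V_\xi$ as the graph of a linear map $\ell_z$, we obtain from \eqref{e:holder}
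\[
|\gamma(z')-\gamma(z)-\ell_z(z'-z)|\leq\bar C|z'-z|^{1+\beta}\qquad\text{for }z,z'\in D .
\]
Compare the expansions at $z$ and $z'$ on a nearby ball in $D$ of radius comparable to $|z-z'|$. This gives $|\ell_z-\ell_{z'}|\leq\bar C|z-z'|^\beta$. Hence $Z\cap U'$ is a connected $C^{1,\beta}$ submanifold without boundary in $U'$, with tangent spaces $V_\xi$.

Let $S'$ be a tangent cone at $\xi\in Z\cap U'$. By \eqref{e:cauchy}, $\|S'\|$ does not depend on the choice of $S'$. By upper semicontinuity, $\Theta(S',\cdot)\geq q/2=\Theta(S',0)$ on $V_\xi$. The monotonicity formula then makes $\|S'\|$ invariant along $V_\xi$, and the constancy theorem does the same for $S'$. Since $\bd(\|S'\|,\|S\|)\leq\eps$, the cone $S'$ is not a plane. So its spine is $V_\xi$, and Proposition \ref{p:cones} determines it up to sign. In particular $Z\cap U'=\Sc\cap U'$.

Assertions (b) and (c) follow from the rectifiability of $T$ and Lemma \ref{l:integral}(a). In $U'$, the flat cycle $\partial T$ is thus supported in the connected $C^1$ submanifold $\Sc\cap U'$, which we orient as a graph. By the constancy theorem \cite[4.1.31]{Fed}, $\partial T\res U'=k\cur{\Sc\cap U'}$ for a constant $k$.

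The currents $T_{\xi,s}$ therefore have locally bounded boundary masses. By Lemma \ref{l:integral}(b), they converge to $S'$ as currents along the sequence defining $S'$. Hence $\partial S'=k\cur{V_\xi}$. By Proposition \ref{p:cones}, this shows that $k=\pm q$ and fixes the sign of $S'$. This proves (d) and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Theorem \ref{t:main} gives (b) and uniqueness on $\Sc$. For the rest we quote three earlier results.
\begin{itemize}
\item For an $m$-dimensional area-minimizing integral current in $\Sigma$, the interior singular set is countably $(m-2)$-rectifiable, and the tangent cone is unique at $\Hc^{m-2}$-a.e.\ point of it \cite[Theorem 1.1]{DMS3}.
\item For an integral varifold with bounded mean curvature, the points at which no tangent cone is invariant along $m-1$ directions form a countably $(m-2)$-rectifiable set \cite{NV}.
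\item For odd $q$, $\Sing(T)$ has locally finite $\Hc^{m-1}$ measure in $U$ \cite[Theorem 1.9]{DLHMS}.
\end{itemize}
By Lemma \ref{l:integral}(a), the first result applies in $U\setminus Z$, which completes (d). A point of $\mathcal R\setminus\mathcal F$ either has a flat tangent cone of multiplicity less than $q/2$, and so lies in $U\setminus Z$, or is covered by the second result. This proves (a).

Let $q$ be odd. The local orientations in Theorem \ref{t:main}(d) are determined by $T$, so they agree on overlaps. By the third result, $q\cur\Sc$ is then a locally rectifiable current in $U$. The flat chain $\partial T-q\cur\Sc$ vanishes near every point of $\Sc$. It also vanishes near every regular point, where the multiplicity is less than $q/2$. Its support in $U$ thus lies in $\mathcal R$, which is $\Hc^{m-1}$-null by (a). So it vanishes by \cite[4.1.20]{Fed}. In particular $T$ has no boundary in $U\setminus\overline\Sc$, and it is an area-minimizing integral current there. This proves (c).
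\end{proof}

\end{document}
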